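# A short proof of Jirak's eigen expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal D$ be a positive trace class operator and $\widehat{\mathcal D}$ a self-adjoint estimator of it. Jirak established uniform $L^p$ expansions for the empirical eigenvalues and eigenfunctions under a nearly optimal spectral gap condition. We give a short, self-contained proof. After one change of norm, the eigenvalue and eigenfunction remainders are two components of the same vector, and a single inequality bounds both. The only spectral tool is the min-max principle. The argument also reduces the required number of moments from exponential to linear in the parameters. For the eigenvalues, the resulting number is optimal.

## 1. Introduction

Functional principal component analysis replaces the eigenvalues $\lambda_j$ and eigenfunctions $e_j$ of an unknown operator $\mathcal D$ by those of an estimator $\widehat{\mathcal D}=\mathcal D+\mathcal E$. Typical examples are the covariance operator, the symmetrized lag operators and the long-run covariance operator of a functional time series. For fixed $j$, the asymptotic theory is classical [4]. For growing $j$, one has the pathwise bounds (cf. [3])

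$$
|\widehat\lambda_j-\lambda_j|\le\|\mathcal E\|_{\mathcal L},\qquad
\|\widehat e_j-e_j\|\le\frac{2\sqrt2}{\psi_j}\|\mathcal E\|_{\mathcal L},\qquad
\psi_j=\min_{k\ne j}|\lambda_j-\lambda_k|,
$$

where $\|\cdot\|_{\mathcal L}$ is the operator norm. They are wasteful, since they ignore that $\langle\mathcal Ee_k,e_l\rangle$ typically scales like $\sqrt{\lambda_k\lambda_l}$. Expansions built on them, such as those in [5], cover only a restricted range of indices.

Jirak [7, Theorems 2.5 and 2.6] obtained expansions with correctly scaled remainders in an almost optimal range, and without independence assumptions. His proof rests on a backward induction that halves the available moments at each step. Later work introduced relative and weighted perturbation bounds [8, 9, 10, 15], most recently in [1, 13].

In this note we derive both of Jirak's theorems from one elementary lemma. The eigenvalue equation provides an operator $\mathcal M$ such that

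$$
\mathcal M(\widehat e_j-e_j)=(\text{eigenvalue remainder})\,e_j+(\text{eigenfunction remainder}).
$$

We choose a diagonal norm that already contains the normalizations of the two remainders. In this norm, $\mathcal M$ and $\widehat e_j-e_j$ are both of order $\delta$, where $\delta^2$ is a weighted sum of the squared entries of $\mathcal E$. Both remainders are therefore of order $\delta^2$, and Minkowski's inequality bounds the moments of $\delta$.

Section 2 states the results, compares the argument with earlier ones and discusses the moment condition. The expansions are proved in Section 3. Section 4 verifies that our assumptions cover those of [7] and gives the example that shows optimality.

## 2. Notation and main expansions

We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable, and $a\wedge b$, $a\vee b$ for minimum and maximum. Let $\mathbb H$ be a real Hilbert space with norm $\|\cdot\|$ and orthonormal basis $\{e_k\}_{k\in\mathbb N}$, and put $x_k=\langle x,e_k\rangle$. Let

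$$
\mathcal D=\sum_{k\ge1}\lambda_k\langle e_k,\cdot\rangle e_k,\qquad \lambda_1\ge\lambda_2\ge\dots\ge0,\qquad\sum_{k\ge1}\lambda_k<\infty,
$$

and let $\widehat{\mathcal D}=\mathcal D+\mathcal E$ be a random compact self-adjoint operator on $\mathbb H$, not necessarily positive. Both may depend on a parameter $m\to\infty$. In [7], $\mathbb H$ is the closed span of the $e_k$ in $\mathbb L^2(\mathcal T)$, and both operators vanish on its orthogonal complement. Self-adjointness and the decreasing order of the eigenvalues are implicit there.

Let $\widehat\lambda_j$ be the $j$-th largest positive eigenvalue of $\widehat{\mathcal D}$, counted with multiplicity, and $\widehat e_j$ a corresponding unit eigenfunction. If there are fewer than $j$ positive eigenvalues, then $\widehat\lambda_j=0$ and $\widehat e_j$ may be any unit vector of the ambient space. Signs are chosen so that $\langle\widehat e_j,e_j\rangle\ge0$.

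Put $I_{k,l}=\langle\mathcal Ee_k,e_l\rangle$. For a simple eigenvalue $\lambda_j$, define

$$
r_j=1+\sum_{k\ne j}\frac{\lambda_k}{|\lambda_j-\lambda_k|},\qquad
\Lambda_j=\sum_{k\ne j}\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2},\qquad
u_j=\sum_{k\ne j}\frac{I_{k,j}}{\lambda_j-\lambda_k}\,e_k .
$$

The number $r_j$ is a variant of the relative rank of [9].

**Assumption 2.1.** There are constants $C,q\ge1$, $0<\mathfrak a\le1/2$, $\mathfrak h\ge0$, not depending on $m$, and integers $J_m^+\ge2$ such that

- **(A1)** $\|I_{k,l}\|_q\le C\sqrt{\lambda_k\lambda_l/m}$ for all $k,l\in\mathbb N$,
- **(A2)** $\lambda_1>\dots>\lambda_{J_m^+}>0$, and $r_j\le Cm^{1/2-\mathfrak a}$ for $j<J_m^+$,
- **(A3)** $\lambda_{J_m^+}/\lambda_1\ge m^{-\mathfrak h}/C$.

Throughout, $p\ge1$, and the constants in $\lesssim$ depend only on $C,p,q$. We begin with the eigenvalues.

**Theorem 2.2.** *Suppose that (A1) and (A2) hold with $q\ge p\bigl(1+\frac1{2\mathfrak a}\bigr)$. Then for $1\le J<J_m^+$,*

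$$
\Bigl\|\max_{1\le j\le J}\frac{|\widehat\lambda_j-\lambda_j-I_{j,j}|}{\lambda_j}\Bigr\|_p\lesssim\frac{J^{1/p}m^{-\mathfrak a}}{\sqrt m}.
$$

For the eigenfunctions we also use (A3).

**Theorem 2.3.** *Suppose that (A1)–(A3) hold with $q\ge p\bigl(1+\frac{1+\mathfrak h}{\mathfrak a}\bigr)$. Then for $1\le J<J_m^+$,*

$$
\Bigl\|\max_{1\le j\le J}\frac1{\sqrt{\Lambda_j}}\Bigl\|\widehat e_j-e_j+\frac{e_j}2\|\widehat e_j-e_j\|^2-u_j\Bigr\|\,\Bigr\|_p\lesssim\frac{J^{1/p}m^{-\mathfrak a}}{\sqrt m}
$$

*and*

$$
\Bigl\|\max_{1\le j\le J}\frac1{\Lambda_j}\Bigl|\|\widehat e_j-e_j\|^2-\sum_{k\ne j}\frac{I_{k,j}^2}{(\lambda_j-\lambda_k)^2}\Bigr|\,\Bigr\|_p\lesssim\frac{J^{1/p}m^{-\mathfrak a}}{m}.
$$

These are exactly the conclusions of [7, Theorems 2.5 and 2.6]. The hypotheses there are phrased through representations

$$
\langle\widehat{\mathcal D}e_k,e_l\rangle=(\widetilde\lambda_k\widetilde\lambda_l)^{1/2}\bigl(\eta^{\mathcal D}_{k,l}-\eta^{\mathcal R}_{k,l}\bigr),\qquad
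\langle\mathcal De_k,e_l\rangle=(\widetilde\lambda_k\widetilde\lambda_l)^{1/2}\,\mathbb E\eta^{\mathcal D}_{k,l},\tag{2.1}
$$

with $\widetilde\lambda_k\ge0$. For $\mathfrak a>0$, $\mathfrak h\ge1$, $q=p2^{\lceil\mathfrak h/\mathfrak a\rceil+4}$, a constant $C_0$ and a sequence $s_m\to0$, they read as follows.

- **(D1)** $\sqrt m\,\|\eta^{\mathcal D}_{k,l}-\mathbb E\eta^{\mathcal D}_{k,l}\|_q\le C_0$ and $\sqrt m\,\|\eta^{\mathcal R}_{k,l}\|_q\le s_m$ for all $k,l$.
- **(D2)** $r_j-1\le C_0m^{1/2-\mathfrak a}$ and $\Lambda_j\le C_0m^{1-2\mathfrak a}$ for $j\le J_m^+$, and $\lambda_{J_m^+}\ge m^{-\mathfrak h}/C_0$.
- **(D3)** $1/C_0\le\mathbb E\eta^{\mathcal D}_{k,k}\le C_0$ for all $k$, and $\sum_k\lambda_k\le C_0$.

The theorems are empty unless $J_m^+\ge2$, so the next statement shows that nothing is lost.

**Proposition 2.4.** *If (2.1) and (D1)–(D3) hold with $J_m^+\ge2$ and $m\to\infty$, then the hypotheses of Theorems 2.2 and 2.3 hold with the same $p,q,\mathfrak a,\mathfrak h$ and $J_m^+$.*

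### 2.1. Comparison with previous proofs

*The original proof.* Section 7 of [7] passes through twelve auxiliary statements. It locates $\widehat\lambda_j$ by resolvent arguments from [6, 11], and then improves coordinatewise bounds by induction. This induction is the source of the exponential moment requirement.

*Relative bounds.* Jirak and Wahl [9, Theorems 1 and 2] obtain correctly scaled remainders from a contraction argument. Their bounds involve $x=\sup_{k,l}|I_{k,l}|/\sqrt{\lambda_k\lambda_l}$, which (A1) does not control. For infinite dimensions they develop a block version, to be combined with a union bound. Under (A1) this costs a power of the number of blocks, a factor that is absent from [7]. Our quantity $\delta$ is a sum, so neither blocks nor a union bound are needed. Since $\delta\le3xr_j$ by (3.9), we also recover their remainder bounds, up to constants, when $xr_j\le1/18$.

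*Weighted bounds.* The closest work is that of Wahl [15], continued in [1, 10, 13]. It uses the operator norm of the matrix $(I_{k,l}/\sqrt{w_kw_l})$ with the fixed weights $w_j=\psi_j$ and $w_k=|\lambda_j-\lambda_k|$. The expansions in [15] come from an explicit remainder series, estimated term by term.

This gives the correct eigenvalue remainder. Under (A1), however, the first-order remainder bounds for eigenprojections and eigenvectors in [15, Theorem 1] and [1, Section 3] have $(r_j\lambda_j/\psi_j)^{1/2}$ in place of $\Lambda_j^{1/2}$. For $\lambda_k=k^{-2}$ this loses a factor $\sqrt{\log j}$, so these bounds do not directly yield Theorem 2.3. Sharper error bounds are obtained in [15, Section 2.3] by including higher terms of the series.

*The present proof.* Several ingredients are known.

- Locating eigenvalues by a weighted form bound and the min-max principle is familiar from [2, 8, 12] and [15, Lemma 2].
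- Absorbing the error in the projected eigenvalue equation is classical (cf. [14]). Weighted versions appear in [8, 9] and [15, Lemma 5].
- Gap-weighted sums of the $I_{k,l}^2$ occur in [11] and [7, Lemma 7.6].

What we add is the choice of weights (3.8) and the associated norm (3.3). The weights are lowered until the norm controls the eigenfunction remainder on the scale $\sqrt{\Lambda_j}$. By (3.9), this costs only a constant factor in the moment bound. One absorption step then gives all three expansions. No induction, perturbation series, contour integral or separate estimate of the coordinates of $\widehat e_j$ is required.

### 2.2. Moment assumptions: optimality

For $\mathfrak a=1/10$ and $\mathfrak h=1$, condition (D1) asks for $q=16384p$. Theorem 2.2 needs $q=6p$, and Theorem 2.3 needs $q=21p$. The exponent in Theorem 2.2 cannot be lowered.

**Proposition 2.5.** *Let $0<\mathfrak a<1/2$ and $1\le q<p\bigl(1+\frac1{2\mathfrak a}\bigr)$. There are positive operators with $\mathbb E\widehat{\mathcal D}=\mathcal D$ that satisfy (A1)–(A3) with $\mathfrak h=1$ and $J_m^+=2$, and for which the conclusion of Theorem 2.2 fails.*

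We make no optimality claim for the exponent in Theorem 2.3.

## 3. Proofs of the expansions

We use the Courant–Fischer min-max principle in the following form. If $V_-\subset\mathbb H$ has dimension $j$ and $V_+\subset\mathbb H$ is closed with codimension $j-1$, then

$$
\min_{x\in V_-,\ \|x\|=1}\langle\widehat{\mathcal D}x,x\rangle\le\widehat\lambda_j\le\sup_{x\in V_+,\ \|x\|=1}\langle\widehat{\mathcal D}x,x\rangle .
$$

Fix $j$ such that $\lambda_j$ is simple. Let $Q$ be the orthogonal projection onto $e_j^\perp$, and abbreviate

$$
\mu=\widehat\lambda_j-\lambda_j,\qquad d=\widehat e_j-e_j,\qquad v=Q\widehat e_j,\qquad s=1-\langle\widehat e_j,e_j\rangle\in[0,1].
$$

Since $\widehat e_j$ and $e_j$ are unit vectors,

$$
d=v-se_j,\qquad\|d\|^2=2s,\qquad s\le s(2-s)=\|v\|^2\le1.\tag{3.1}
$$

In particular, $v=d+\frac12\|d\|^2e_j$. The three remainders to be bounded are thus $\mu-I_{j,j}$, $v-u_j$ and $\|d\|^2-\|u_j\|^2$. The following lemma is deterministic.

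**Lemma 3.1.** *Let $0<\kappa\le1$, and let $\{w_k\}_{k\in\mathbb N}$ satisfy $\inf_kw_k>0$ and*

$$
w_j\vee w_k\le|\lambda_j-\lambda_k|,\qquad w_jw_k\le\kappa^2(\lambda_j-\lambda_k)^2\qquad\text{for }k\ne j.\tag{3.2}
$$

*Suppose that $\delta=\bigl(\sum_{k,l}I_{k,l}^2/(w_kw_l)\bigr)^{1/2}$ is finite, and put $\chi=\mathbf 1(\delta>1/6)$. Then*

$$
\begin{aligned}
&\text{(i)}&|\mu-I_{j,j}|&\le12w_j\delta^2+6\lambda_j\delta\chi,\\
&\text{(ii)}&\|v-u_j\|&\le12\kappa\delta^2+\chi,\\
&\text{(iii)}&\bigl|\|d\|^2-\|u_j\|^2\bigr|&\le62\kappa^2\delta^3+2\chi.
\end{aligned}
$$

*Proof of Lemma 3.1.* Dividing both operators and all weights by $w_j$, we may assume $w_j=1$.

*Step 1: the norm.* Put $g_j=1$ and $g_k=\lambda_j-\lambda_k$ for $k\ne j$. Define

$$
Tx=\sum_k\frac{x_k}{g_k}e_k,\qquad N(x)^2=\sum_k\frac{g_k^2}{w_k}x_k^2.\tag{3.3}
$$

The coefficients $g_k^2/w_k$ are bounded, so $N$ is a finite norm on $\mathbb H$, with $N(e_j)=1$. By (3.2),

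$$
|x_j|\le N(x),\qquad\|Qx\|\le\kappa N(x),\qquad N(Tx)\le N(x).\tag{3.4}
$$

The Cauchy–Schwarz inequality and $w_l\le|g_l|$ give

$$
N(T\mathcal Ex)^2=\sum_k\frac1{w_k}\Bigl(\sum_lI_{k,l}x_l\Bigr)^2\le\delta^2\sum_lw_lx_l^2\le\delta^2N(x)^2.\tag{3.5}
$$

As $T\mathcal Ee_j=I_{j,j}e_j+u_j$, it follows that $|I_{j,j}|\le\delta$ and $\|u_j\|\le\kappa\delta$.

*Step 2: locating $\widehat\lambda_j$.* Cauchy–Schwarz also gives $|\langle\mathcal Ex,x\rangle|\le\delta\sum_kw_kx_k^2$. Let $V_-$ and $V_+$ be the closed spans of $\{e_k\}_{k\le j}$ and $\{e_k\}_{k\ge j}$. For a unit vector $x\in V_\pm$, we get

$$
\pm\bigl(\langle\widehat{\mathcal D}x,x\rangle-\lambda_j\bigr)\le\delta x_j^2+(\delta-1)\sum_{k\ne j}|g_k|x_k^2 .
$$

Note that $\widehat\lambda_j\ge0$, and that $1\le|g_k|\le\lambda_j$ for $k>j$. Hence the min-max principle yields

$$
|\mu|\le\delta\quad\text{if }\delta\le1,\qquad\text{and}\qquad-\lambda_j\le\mu\le\delta\lambda_j\quad\text{for every }\delta.\tag{3.6}
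$$

This settles the case $\delta>1/6$. There $|\mu|\le6\lambda_j\delta$, $\|v\|\le1$ and $\|d\|^2\le2$, while $|I_{j,j}|\le6\delta^2$, $\|u_j\|\le6\kappa\delta^2$ and $\|u_j\|^2\le6\kappa^2\delta^3$. The triangle inequality gives (i)–(iii).

*Step 3: the expansions.* Let $\delta\le1/6$. Then $\widehat\lambda_j\ge1-\delta>0$, so $\widehat e_j$ is an eigenfunction, that is,

$$
(\mathcal E-\mu)\widehat e_j=(\lambda_j-\mathcal D)\widehat e_j .
$$

Put $\mathcal M=T(\mathcal E-\mu)$. Since $T(\lambda_j-\mathcal D)=Q$ and $\mathcal Me_j=(I_{j,j}-\mu)e_j+u_j$, we obtain

$$
\mathcal M\widehat e_j=v,\qquad\mathcal Md=(\mu-I_{j,j})e_j+(v-u_j).\tag{3.7}
$$

By (3.4)–(3.6), $N(\mathcal Mx)\le2\delta N(x)$ for all $x$. By (3.1) and (3.4), $N(d)^2=s^2+N(v)^2$ and $s\le\|v\|\le N(v)$. The first identity in (3.7) therefore gives

$$
N(d)\le\sqrt2\,N(\mathcal M\widehat e_j)\le3\delta\bigl(1+N(d)\bigr)\le3\delta+\tfrac12N(d).
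$$

Thus $N(d)\le6\delta$, and so $N(\mathcal Md)\le12\delta^2$. By (3.4) and the second identity in (3.7), this proves both (i) and (ii).

Finally, $\|v\|\le\kappa\delta+12\kappa\delta^2\le3\kappa\delta$. Using $\|d\|^2=s^2+\|v\|^2$ and $s\le\|v\|^2$, we conclude that

$$
\bigl|\|d\|^2-\|u_j\|^2\bigr|\le\|v\|^4+\|v-u_j\|\bigl(\|v\|+\|u_j\|\bigr)\le81\kappa^4\delta^4+48\kappa^2\delta^3\le62\kappa^2\delta^3.\qquad\square
$$

It remains to choose the weights and take moments.

*Proof of Theorems 2.2 and 2.3.* Fix $j<J_m^+$ and set

$$
w_j=\frac{\lambda_j}{r_j},\qquad\kappa=\frac{\sqrt{\Lambda_j}}{r_j},\qquad
w_k=|\lambda_j-\lambda_k|\wedge\frac{\kappa^2(\lambda_j-\lambda_k)^2}{w_j}\quad(k\ne j).\tag{3.8}
$$

For $k\ne j$ we have $\lambda_j/|\lambda_j-\lambda_k|\le1+\lambda_k/|\lambda_j-\lambda_k|\le r_j$. Hence $w_j\le|\lambda_j-\lambda_k|$ and $\Lambda_j\le r_j^2$. The term $k=j+1$ of $\Lambda_j$ shows that $\Lambda_j\ge\lambda_{j+1}/\lambda_j>0$. So $0<\kappa\le1$, $\inf_kw_k\ge\kappa^2w_j>0$, and (3.2) holds. Moreover,

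$$
\sum_k\frac{\lambda_k}{w_k}\le\frac{\lambda_j}{w_j}+\sum_{k\ne j}\frac{\lambda_k}{|\lambda_j-\lambda_k|}+\frac{w_j}{\kappa^2}\,\frac{\Lambda_j}{\lambda_j}=r_j+(r_j-1)+r_j\le3r_j.\tag{3.9}
$$

Since $\mathfrak a\le1/2$, we have $q\ge2p$ in Theorem 2.2 and $q\ge3p$ in Theorem 2.3. Minkowski's inequality in $L^{q/2}$, together with (A1), (3.9) and (A2), gives

$$
\|\delta\|_q\le\Bigl(\sum_{k,l}\frac{\|I_{k,l}\|_q^2}{w_kw_l}\Bigr)^{1/2}\le\frac{3Cr_j}{\sqrt m}\lesssim m^{-\mathfrak a}.
$$

In particular, $\delta<\infty$ almost surely. From $\chi\le6\delta\chi\le(6\delta)^{q/p}$ we also get

$$
\|\chi\|_p\le\|6\delta\chi\|_p\lesssim m^{-\mathfrak aq/p}.
$$

Taking $L^p$-norms in Lemma 3.1 now yields

$$
\begin{aligned}
\lambda_j^{-1}\|\mu-I_{j,j}\|_p&\lesssim r_jm^{-1}+m^{-\mathfrak aq/p},\\
\Lambda_j^{-1/2}\bigl\|\,\|v-u_j\|\,\bigr\|_p&\lesssim r_jm^{-1}+\Lambda_j^{-1/2}m^{-\mathfrak aq/p},\\
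\Lambda_j^{-1}\bigl\|\,\|d\|^2-\|u_j\|^2\bigr\|_p&\lesssim r_jm^{-3/2}+\Lambda_j^{-1}m^{-\mathfrak aq/p},
\end{aligned}
$$

where the last line requires $q\ge3p$. Recall that $r_j\lesssim m^{1/2-\mathfrak a}$.

In Theorem 2.2 we have $\mathfrak aq/p\ge1/2+\mathfrak a$, so the first line is $\lesssim m^{-1/2-\mathfrak a}$.

In Theorem 2.3 we have $\mathfrak aq/p\ge1+\mathfrak a+\mathfrak h$, and (A3) gives $\Lambda_j^{-1}\le\lambda_j/\lambda_{j+1}\le Cm^{\mathfrak h}$. So the second line is $\lesssim m^{-1/2-\mathfrak a}$ and the third is $\lesssim m^{-1-\mathfrak a}$.

These bounds are uniform in $j<J_m^+$. Both theorems follow from $\mathbb E\max_{j\le J}|Y_j|^p\le\sum_{j\le J}\mathbb E|Y_j|^p$. $\square$

## 4. Proofs of Propositions 2.4 and 2.5

*Proof of Proposition 2.4.* By (2.1) and (D3), $\widetilde\lambda_k=\lambda_k/\mathbb E\eta^{\mathcal D}_{k,k}\le C_0\lambda_k$. Hence (D1) gives

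$$
\|I_{k,l}\|_q\le C_0\bigl(C_0+\sup_ms_m\bigr)\sqrt{\lambda_k\lambda_l/m},
$$

which is (A1).

By (D2), the first $J_m^+$ eigenvalues are positive and simple, and

$$
1\le\frac{\lambda_1}{\lambda_1-\lambda_2}\le r_2-1\le C_0m^{1/2-\mathfrak a}.
$$

As $m\to\infty$, this forces $\mathfrak a\le1/2$. It also shows that $r_j\le2C_0m^{1/2-\mathfrak a}$ for $j\le J_m^+$, which gives (A2). Condition (A3) follows from (D2) and $\lambda_1\le C_0$.

Finally, $\mathfrak h\ge1$ implies

$$
1+\frac1{2\mathfrak a}\le1+\frac{1+\mathfrak h}{\mathfrak a}\le1+2\lceil\mathfrak h/\mathfrak a\rceil\le2^{\lceil\mathfrak h/\mathfrak a\rceil+4}=\frac qp.\qquad\square
$$

*Proof of Proposition 2.5.* We use a rare rank-one perturbation, similar to the examples in [9]. Let $L=\lceil m^{1/2-\mathfrak a}\rceil$ and

$$
\lambda_1=\frac3L,\qquad\lambda_2=\frac2L,\qquad\lambda_3=\dots=\lambda_{L+2}=\frac1L,\qquad\lambda_k=0\quad(k>L+2).
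$$

Then $r_1=3+L/2$, so (A2) and (A3) hold with $J_m^+=2$.

Take $m$ so large that $m^{-\mathfrak aq}\le1/6$, and let $A$ be an event of probability $m^{-\mathfrak aq}$. Define

$$
\xi=\mathbf 1_A-P(A),\qquad f=L^{-1/2}\sum_{k=3}^{L+2}e_k,\qquad\widehat{\mathcal D}=\mathcal D+\frac{6\xi}L\langle f,\cdot\rangle f.
$$

This operator is positive and has mean $\mathcal D$. Since $|I_{k,l}|\le6|\xi|L^{-1}\sqrt{\lambda_k\lambda_l}$ and $\|\xi\|_q\le2m^{-\mathfrak a}$, condition (A1) holds with $C=12$.

On $A$, the vector $f$ is an eigenfunction of $\widehat{\mathcal D}$ with eigenvalue $(1+6\xi)/L\ge2\lambda_1$. As $I_{1,1}=0$, we get

$$
\lambda_1^{-1}\bigl\|\widehat\lambda_1-\lambda_1-I_{1,1}\bigr\|_p\ge P(A)^{1/p}=m^{-\mathfrak aq/p}.
$$

This is not $O(m^{-1/2-\mathfrak a})$, because $\mathfrak aq/p<1/2+\mathfrak a$. $\square$

## References

Statement numbers refer to the arXiv versions.

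[1] E. Bae and W. Polonik. First-order asymptotic expansions for spectral convergence of compact self-adjoint operators on general spectral subsets, with application to kernel Gram matrices. arXiv:2602.00999, 2026.

[2] J. Barlow and J. Demmel. Computing accurate eigensystems of scaled diagonally dominant matrices. *SIAM J. Numer. Anal.* 27 (1990), 762–791.

[3] D. Bosq. *Linear Processes in Function Spaces.* Springer, 2000.

[4] J. Dauxois, A. Pousse and Y. Romain. Asymptotic theory for the principal component analysis of a vector random function: some applications to statistical inference. *J. Multivariate Anal.* 12 (1982), 136–154.

[5] P. Hall and M. Hosseini-Nasab. Theory for high-order bounds in functional principal components analysis. *Math. Proc. Cambridge Philos. Soc.* 146 (2009), 225–256.

[6] N. Hilgert, A. Mas and N. Verzelen. Minimax adaptive tests for the functional linear model. *Ann. Statist.* 41 (2013), 838–869.

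[7] M. Jirak. Optimal eigen expansions and uniform bounds. *Probab. Theory Related Fields* 166 (2016), 753–799. arXiv:1501.01271.

[8] M. Jirak and M. Wahl. Perturbation bounds for eigenspaces under a relative gap condition. *Proc. Amer. Math. Soc.* 148 (2020), 479–494. arXiv:1803.03868.

[9] M. Jirak and M. Wahl. Relative perturbation bounds with applications to empirical covariance operators. *Adv. Math.* 412 (2023), 108808. arXiv:1802.02869.

[10] M. Jirak and M. Wahl. Quantitative limit theorems and bootstrap approximations for empirical spectral projectors. *Probab. Theory Related Fields* (2024). arXiv:2208.12871.

[11] A. Mas and F. Ruymgaart. High-dimensional principal projections. *Complex Anal. Oper. Theory* 9 (2015), 35–63.

[12] M. Reiß and M. Wahl. Nonasymptotic upper bounds for the reconstruction error of PCA. *Ann. Statist.* 48 (2020), 1098–1123. arXiv:1609.03779.

[13] B. Stankewitz and M. Wahl. Higher-order spectral perturbation expansions II: Kernel matrices and manifold learning. arXiv:2606.16373, 2026.

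[14] G. W. Stewart. Error and perturbation bounds for subspaces associated with certain eigenvalue problems. *SIAM Rev.* 15 (1973), 727–764.

[15] M. Wahl. On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460, 2019.
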